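\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bVar}{\mathbf{Var}}
\newcommand{\bCov}{\mathbf{Cov}}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\Soo}{\mathsf{S}_\infty}
\newcommand{\shape}{\mathscr{S}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\fdf}[1]{(\!(#1)\!)}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{Concatenated random matchings and P\'olya's urn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burghart and Th\'evenin proved a law of large numbers and a central limit theorem, with explicit variance, for the giant component in a concatenation of $t$ uniform perfect matchings on $2n$ vertices, $n$ odd. We give a short proof. The numbers of vertices of this component in successive levels, read from right to left, form a Markov chain whose steps are draws from a P\'olya urn, and the constants come from the first two draws. The same tools give their results on the local structure of the giant component and on closed loops.
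\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection*{Brauer algebras}
The Brauer algebra \cite{Bra37} has a basis indexed by the perfect matchings of two columns of $n$ points. Two basis elements are multiplied by placing them side by side, following the resulting paths, and replacing each closed loop by a scalar. Burghart and Th\'evenin \cite{BT} asked what the picture looks like when many random basis elements are placed side by side and nothing is erased. They proved four theorems about it, using renewal theory and exploration processes. We reprove all four, without using any result of \cite{BT}. The main simplification concerns the first, on the size of the giant component.

\subsection*{Random Brauer diagrams}
Fix $n\ge1$. Let $\X_0,\X_1,\dots$ be columns of $n$ vertices, called \emph{levels} and drawn from left to right. For $i\ge1$, \emph{layer} $i$ is a uniform perfect matching $\Pi_i$ of $\X_{i-1}\cup\X_i$, and the layers are independent. The diagram $\Br_n(t)$ is the multigraph formed by the first $t$ layers. An edge \emph{goes across} if it joins two different levels, and \emph{bends} otherwise.

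A component of $\Br_n(t)$ is a cycle (a \emph{closed loop}), a path with both ends in $\X_0$ or both in $\X_t$ (a \emph{sling}), or a path from $\X_0$ to $\X_t$ (a \emph{transverse string}). The number of transverse strings has the parity of $n$. It cannot increase with $t$, since a transverse string of $\Br_n(t+1)$ begins with one of $\Br_n(t)$.

Suppose that $n$ is odd. Let $\tau$ be the first time at which there is only one transverse string, and let $T$ be the first layer with exactly one edge going across. Then $T$ is geometric and $\tau\le T$. For $t\ge\tau$ we write $\Soo(t)$ for the transverse string of $\Br_n(t)$, and for $t<\tau$ we put $\Soo(t)=\emptyset$. The union of these strings is an infinite path $\Soo(\infty)$.

\begin{definition}
Consider a closed loop with leftmost level $s$. Its \emph{weak shape} is the sequence $\ba=(a_k)_{k\ge0}$ such that the loop has $2a_k$ vertices in $\X_{s+k}$. Go once around the loop, leaving its topmost vertex in $\X_s$ through layer $s+1$, and write $A$ for each edge that goes across and $B$ for each edge that bends. The resulting word is its \emph{strong shape}.
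\end{definition}

\subsection*{Structure of the paper}
Section~\ref{sec:results} states the results and Section~\ref{sec:tools} contains two general lemmas. The transverse string is treated in Section~\ref{sec:string}, whose first two subsections prove the main result, Theorem~\ref{thm:string}. Sections~\ref{sec:loops} and~\ref{sec:shapes} deal with closed loops.

\subsection*{Notation}
We put $m=\lfloor n/2\rfloor$, and write
\[
(x)_k=x(x-1)\cdots(x-k+1),\qquad \fdf{x}_k=x(x-2)\cdots(x-2k+2),
\]
with empty products equal to $1$. All matchings are perfect, and $|G|$ is the number of vertices of a graph $G$.

\subsection*{Main mathematical tools}
We build each layer by inserting pairs of points one at a time. This is the version for matchings of the Chinese restaurant process of Dubins and Pitman \cite[Section~3.1]{Pit06}. It appears in Strahov \cite[Sections~3.2 and~4.1]{Str10}; see also Pippenger \cite{Pip13} on the resulting cycles.

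The new step is Lemma~\ref{lem:chain}, which uses insertion to show that the profile of the transverse string is a Markov chain. Reading the local times of a path as an urn-driven chain is an idea from Ray--Knight theory, as in T\'oth \cite{Tot96}. The chain that arises here is known: it is the $x$-chain of the beta/binomial Gibbs sampler with prior $\mathrm{Beta}(1,\frac12)$, whose eigenfunctions are given by Diaconis, Khare and Saloff-Coste \cite{DKS08}. We need only the linear one, and derive it directly.

From \cite{BT} we borrow the idea of closing the diagram on the left and controlling the error by $T$. The joint law of two consecutive terms of the profile is also found there, in the proof of \cite[Theorem~3]{BT}, but the Markov property is not.

\section{Main Results}\label{sec:results}

The following are Theorems 2, 3, 4 and 6 of \cite{BT}. In all limits $n$ is fixed and $t\to\infty$. The main one gives the size of the giant component.

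\begin{theorem}\label{thm:string}
Let $n=2m+1\ge3$. Then
\[
\frac{|\Soo(t)|}{n(t+1)}\to\frac{2n+1}{3n}
\]
almost surely and in $L^1$, and
\[
\frac{|\Soo(t)|-\frac{2n+1}{3}t}{\sqrt{\frac{4}{135}(n-1)(n+2)(2n+1)t}}\to N(0,1)
\]
in distribution and with all moments.
\end{theorem}

The second describes the string near a given level.

\begin{theorem}\label{thm:local}
Let $n=2m+1$ and $0\le j,\ell\le m$.
\begin{enumerate}
\item[(i)] The number $V_t$ of vertices of $\Soo(\infty)$ in $\X_t$ satisfies
\[
\bP[V_t=2j+1\mid t\ge\tau]=\frac{\fdf{2m}_j}{\fdf{2m+1}_{j+1}}.
\]
\item[(ii)] The number $E_t$ of edges of $\Soo(\infty)$ joining $\X_t$ to $\X_{t+1}$ satisfies
\[
\bP[E_t=2\ell+1\mid t\ge\tau]=\sum_{j=\ell}^m\sum_{k=\ell}^m\binom j\ell\binom k\ell\frac{\fdf{2m}_j\fdf{2m}_k}{\fdf{4m+1}_{j+k+1}}.
\]
\item[(iii)] If $\Soo(t)$ has $A_t$ edges that go across and $B_t$ that bend, then almost surely and in $L^1$,
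\[
\frac1t(A_t,B_t)\to\left(1+\frac{8m^2}{12m+3},\ \frac{8m^2+4m}{12m+3}\right).
\]
\end{enumerate}
\end{theorem}

The last two count closed loops, for $n$ of either parity.

\begin{theorem}\label{thm:loops}
Let $n\ge2$, let $C_n(t)$ be the number of closed loops of $\Br_n(t)$, and put
\[
\mu_n=\sum_{j=0}^{m-1}\frac1{2n-2j-1},\qquad \sigma_n^2=\sum_{j=0}^{m-1}\frac{2n-2j-2}{(2n-2j-1)^2}.
\]
Then $C_n(t)/t\to\mu_n$ almost surely and in $L^1$, and $(C_n(t)-\mu_nt)/\sqrt t\to N(0,\sigma_n^2)$ in distribution and with all moments.
\end{theorem}

\begin{theorem}\label{thm:shapes}
Let $n\ge2$, and let $\shape$ and $\ba$ be the strong and weak shape of some possible closed loop. With $a_{-1}=0$ and $b_i=a_i+a_{i-1}$, put
\[
\mu=\frac1{2a_0}\prod_{i\ge0}\frac{(n)_{2a_i}}{\fdf{2n-1}_{b_i}},\qquad \gamma=\prod_{i\ge1}\binom{a_i+a_{i-1}-1}{a_i}.
\]
Let $C_n^\shape(t)$ and $C_n^\ba(t)$ count the closed loops of $\Br_n(t)$ with these shapes. Then $C_n^\shape(t)/t\to\mu$ and $C_n^\ba(t)/t\to\gamma\mu$ almost surely and in $L^1$. Furthermore,
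\[
\frac{C_n^\shape(t)-\mu t}{\sqrt t}\to N(0,\sigma_{n,\shape}^2),\qquad
\frac{C_n^\ba(t)-\gamma\mu t}{\sqrt t}\to N\big(0,\gamma^2\sigma_{n,\shape}^2-(\gamma)_2\mu\big)
\]
in distribution and with all moments. Both variances are positive, and $\sigma_{n,\shape}^2$ is given by \eqref{eq:shapevar} with $c=1$.
\end{theorem}

\begin{remark}[Comparison of the proofs]
The only earlier proof of Theorem~\ref{thm:string} that we know is the one in \cite{BT}. It applies a central limit theorem for regenerative processes, and then finds the variance separately. This takes a table of eight probabilities for the joint fate of two slings, a two-point computation by cases, and a uniform integrability estimate for renewal processes \cite[Lemmas~16--18]{BT}. Here the size of the string is a sum along a chain with $m+1$ states. The centred summand is an eigenfunction, so the variance is a geometric series.
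\end{remark}

\section{The sling process and Markov chains}\label{sec:tools}

Fix any set $L_0$ of $m$ disjoint pairs in $\X_0$, and join each pair by an extra edge, called a \emph{cap}. If $n$ is odd, let $v_0$ be the vertex left over. Write $\Br'_n(i)$ for $\Br_n(i)$ together with the caps. It consists of closed loops, $m$ slings with both ends in $\X_i$, and, if $n$ is odd, one path $\Soo'(i)$ from $v_0$ to a vertex $v_i\in\X_i$. Let $L_i$ be the set of the $m$ pairs of ends of these slings. Note that $L_i$ is a function of $L_{i-1}$ and $\Pi_i$.

Our first lemma describes how a layer acts on the slings to its left. Let $U$ be a set of even size, let $L$ be a list of disjoint pairs of further points, and let $\Pi$ be a matching of all these points. The multigraph $\Pi\cup L$ consists of cycles and of paths with ends in $U$. The ends of the paths form a matching of $U$, which we call \emph{induced} by $\Pi$.

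\begin{lemma}\label{lem:insert}
A uniform $\Pi$, conditioned to induce $M$, can be sampled as follows. Start from $M$ and insert the pairs $\{y,z\}$ of $L$ in turn. When the current matching has $e$ edges, choose uniformly among these $2e+1$ moves:
\begin{enumerate}
\item[(a)] add the edge $yz$, which creates a new cycle;
\item[(b)] take one of the $2e$ matched points $u$, with partner $u'$, and replace $uu'$ by $uy$ and $zu'$, which splices the pair into the component of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
A move is undone by deleting $y$ and $z$ and, unless they were matched to each other, matching their partners. So every matching of the enlarged set comes from exactly one smaller matching, by exactly one move. No move changes the ends of a path. Hence the sequences of moves starting from $M$, which are equally likely, are in bijection with the matchings that induce $M$.
\end{proof}

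The second lemma is the classical central limit theorem for finite Markov chains. To include moments, we recall its martingale proof, due to Gordin and Lif\v{s}ic \cite{GL78}. We use two standard facts about martingale differences $D_i$ with $|D_i|\le c$. First, if the averages of their conditional variances converge in probability to a constant $\sigma^2$, then $t^{-1/2}\sum_{i\le t}D_i\to N(0,\sigma^2)$ in distribution \cite[Corollary~3.1]{HH80}. Second, $\bP[|\sum_{i\le t}D_i|\ge x\sqrt t]\le2e^{-x^2/(2c^2)}$ for $x>0$ \cite{Azu67}.

\begin{lemma}\label{lem:clt}
Let $(W_i)_{i\ge0}$ be an irreducible aperiodic Markov chain on a finite set, with transition matrix $P$, stationary law $\pi$ and any initial law. For a real function $f$, put
\[
\mu=\pi(f),\qquad \bar f=f-\mu,\qquad \sigma^2=\pi(\bar f^2)+2\sum_{h\ge1}\pi(\bar f\,P^h\bar f).
\]
Suppose that $Z_t=Z_t'+R_t$, where $Z'_t$ has the law of $\sum_{i=0}^tf(W_i)$ for each $t$, and $(R_t)$ is bounded in $L^p$ for every $p<\infty$. Then $Z_t/t\to\mu$ almost surely and in $L^1$, and $(Z_t-\mu t)/\sqrt t\to N(0,\sigma^2)$ in distribution and with all moments. If some state $w$ has $P(w,w)>0$ and $f(w)\ne\mu$, then $\sigma^2>0$.
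\end{lemma}

\begin{proof}
The series $g=\sum_{h\ge0}P^h\bar f$ converges geometrically, and $g-Pg=\bar f$. The variables $D_i=g(W_i)-Pg(W_{i-1})$ are bounded martingale differences, and
\[
\sum_{i=0}^t\bar f(W_i)=\sum_{i=1}^tD_i+g(W_0)-Pg(W_t).
\]
The conditional variance of $D_i$ is $\phi(W_{i-1})$, where $\phi=P(g^2)-(Pg)^2$. By the ergodic theorem, the averages of these variances tend to $\pi(\phi)=\pi(\bar f(\bar f+2Pg))=\sigma^2$. The two facts above show that $(Z_t-\mu t)/\sqrt t$ converges in distribution and is bounded in every $L^p$, so its moments converge. In particular $\bE(Z_t/t-\mu)^4=O(t^{-2})$, which is summable and gives the law of large numbers. Finally, $\sigma^2$ is the stationary mean of $D_1^2$, so $\sigma^2\ge\pi(w)P(w,w)\bar f(w)^2$.
\end{proof}

\section{The transverse string -- proofs}\label{sec:string}

In this section $n=2m+1\ge3$; for $n=1$, Theorem~\ref{thm:local} is trivial.

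\subsection*{The profile of the string}
Consider an urn that starts with two red balls and one black ball. Each ball drawn is put back with two more of its colour. A given sequence of $N$ colours, $s$ of them red, is drawn with probability
\begin{equation}\label{eq:urn}
\frac{2\cdot4\cdots(2s)\cdot1\cdot3\cdots(2N-2s-1)}{3\cdot5\cdots(2N+1)}=\frac{2^ss!}{\fdf{2N+1}_{s+1}},
\end{equation}
so the draws are exchangeable. Let $K$ be the number of red draws among the first $m$, and $K'$ the number among the next $m$. Define
\[
P(k,j)=\bP[K'=j\mid K=k],\qquad 0\le j,k\le m.
\]
Thus $P(k,\cdot)$ is the law of the number of red draws in $m$ draws from an urn with $2m+3$ balls, $2k+2$ of them red. All entries of $P$ are positive. Since $K$ and $K'$ have the same law $\pi$, this law is stationary for $P$.

Fix $t$. For $i\le t$, each sling of $\Br'_n(i)$ is either contained in $\Soo'(t)$ or disjoint from it. Let $J_i$ be the number contained in it. The vertices of $\Soo'(t)$ in $\X_i$ are $v_i$ and the ends of these slings, so
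\begin{equation}\label{eq:size}
|\Soo'(t)|=\sum_{i=0}^t(2J_i+1).
\end{equation}

\begin{lemma}\label{lem:chain}
The sequence $J_t,J_{t-1},\dots,J_0$ is a Markov chain with transition matrix $P$, started from $J_t=0$.
\end{lemma}

\begin{proof}
The string $\Soo'(t)$ meets $\X_t$ only in $v_t$, so $J_t=0$. Condition on the values of $L_1,\dots,L_t$. As $L_i$ is a function of $L_{i-1}$ and $\Pi_i$, this imposes one condition on each layer separately: together with $L_{i-1}$, the layer $\Pi_i$ must induce the matching
\[
M_i=L_i\cup\{v_{i-1}v_i\}\quad\text{of}\quad \X_i\cup\{v_{i-1}\}.
\]
So the layers remain independent, and $\Pi_i$ can be sampled by inserting the $m$ pairs of $L_{i-1}$ into $M_i$ as in Lemma~\ref{lem:insert}.

Sample the layers from right to left. Just before $\Pi_i$ is sampled, we know $J_t,\dots,J_i$, and we know which $J_i$ pairs of $L_i$ lie on $\Soo'(t)$. Colour these pairs and $v_{i-1}v_i$ red. Call a move red if it is of type (b) with $u$ red, and black otherwise, and colour the inserted pair like its move. A pair of $L_{i-1}$ lies on $\Soo'(t)$ exactly when it is spliced into a red path, so $J_{i-1}$ is the number of red moves made.

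At the start $2m+3$ moves are available, and $2J_i+2$ of them are red. Each move made adds two available moves of its own colour, namely $u=y$ and $u=z$. This is the urn defining $P(J_i,\cdot)$, whatever the values of $L_1,\dots,L_t$ and $\Pi_{i+1},\dots,\Pi_t$.
\end{proof}

\subsection*{Law of large numbers and central limit theorem}

\begin{proof}[Proof of Theorem~\ref{thm:string}]
If $t\ge T$, both $\Soo(t)$ and $\Soo'(t)$ use the only edge going across layer $T$, and they coincide from there on. So for every $t$ they differ only in the first $T$ levels, and their sizes differ by at most $nT$, which has moments of all orders. By \eqref{eq:size} and Lemma~\ref{lem:chain}, we may apply Lemma~\ref{lem:clt} to $Z_t=|\Soo(t)|$ with $f(j)=2j+1$. It remains to compute $\mu$ and $\sigma^2$.

By exchangeability, any one draw is red with probability $\frac23$, and any two are both red with probability $\frac23\cdot\frac45=\frac8{15}$. Hence
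\[
\bE K=\frac{2m}3,\qquad \bVar K=\frac{2m}9+m(m-1)\Big(\frac8{15}-\frac49\Big)=\frac{2m(2m+3)}{45},
\]
and $\mu=2\bE K+1=\frac{2n+1}3$. Again by exchangeability, given $K$ each of the next $m$ draws is red with probability $\frac{2K+2}{2m+3}$. Therefore
\[
\bE\Big[K'-\frac{2m}3\Bigm|K\Big]=q\Big(K-\frac{2m}3\Big),\qquad q=\frac{2m}{2m+3}.
\]
This says that $P\bar f=q\bar f$, so
\[
\sigma^2=4\,\bVar K\cdot\frac{1+q}{1-q}=\frac{8m(2m+3)}{45}\cdot\frac{4m+3}3=\frac4{135}(n-1)(n+2)(2n+1).\qedhere
\]
\end{proof}

\subsection*{The shape of the transverse string}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
In the proof of Lemma~\ref{lem:chain}, each red edge of $M_i$ grows into a path. The path grown from $v_{i-1}v_i$ goes across once. Any other red path goes across twice if it receives a pair, and otherwise not at all. So $\Soo'(t)$ has $2H_i+1$ edges going across layer $i$, where $H_i$ is the number of red pairs of $L_i$ that receive a pair.

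Suppose that $J_i=k$ and $J_{i-1}=j$. The number of sequences of $j$ red moves that give $c_0,\dots,c_k$ pairs to the $k+1$ red paths is $\binom{j}{c_0,\dots,c_k}\prod_r2^{c_r}c_r!=2^jj!$. Hence $(c_0,\dots,c_k)$ is uniform among the $\binom{j+k}k$ nonnegative vectors with sum $j$. Counting those with exactly $\ell$ of $c_1,\dots,c_k$ positive gives
\begin{equation}\label{eq:H}
\bP[H_i=\ell\mid J_i=k,\,J_{i-1}=j]=\binom k\ell\binom j\ell\Big/\binom{j+k}k.
\end{equation}

\emph{(i) and (ii).} Condition on the first $t$ layers, on the event $t\ge\tau$. The $m$ slings ending in $\X_t$ then act as caps for the remaining layers. So $(V_t,E_t)$ has the law of the limit, as $s\to\infty$, of $(2J_0+1,2H_1+1)$ computed in $\Br'_n(s)$. By Lemma~\ref{lem:chain} and convergence to equilibrium, $(J_1,J_0)$ tends in law to $(K,K')$. By \eqref{eq:urn},
\[
\bP[K'=j]=\frac{\fdf{2m}_j}{\fdf{2m+1}_{j+1}},\qquad
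\bP[K=k,\,K'=j]=\binom{j+k}k\frac{\fdf{2m}_j\fdf{2m}_k}{\fdf{4m+1}_{j+k+1}}.
\]
The first formula is (i). Multiplying the second by \eqref{eq:H} and summing gives (ii).

\emph{(iii).} The same sampling shows that $(J_{i-1},H_i)$, for $i=t,\dots,1$, is a Markov chain on $\{(j,\ell):0\le\ell\le j\le m\}$. It is irreducible and aperiodic, because in one step every state leads to $(m,0)$ and $(m,0)$ leads to every state. A given edge of $M_i$ receives no pair with probability
\[
\prod_{r=1}^m\frac{2m+2r-1}{2m+2r+1}=\frac{2m+1}{4m+1}.
\]
So $\bE[H_i\mid J_i]=\frac{2m}{4m+1}J_i$, and the stationary mean of $2H_i+1$ is $1+\frac{8m^2}{12m+3}$. Since $A_t$ differs from $\sum_{i=1}^t(2H_i+1)$ by at most $nT$, Lemma~\ref{lem:clt} gives the limit of $A_t/t$. The limit of $B_t/t$ follows from Theorem~\ref{thm:string}, as $A_t+B_t=|\Soo(t)|-1$ for $t\ge\tau$.
\end{proof}

\section{Counting components -- proofs}\label{sec:loops}

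\begin{proof}[Proof of Theorem~\ref{thm:loops}]
Let $Y_i$ be the number of loops of $\Br'_n(i)$ that are not in $\Br'_n(i-1)$. Condition on the first $i-1$ layers. Apply Lemma~\ref{lem:insert} to $\Pi_i$, with $L=L_{i-1}$ and with $U$ the other $2(n-m)$ vertices of $\X_{i-1}\cup\X_i$. Then $Y_i$ is the number of moves of type (a), a sum of independent Bernoulli variables with parameters $1/(2e+1)$ for $n-m\le e<n$. So the $Y_i$ are bounded and i.i.d., with mean $\mu_n$ and variance $\sigma_n^2$. At most $m$ loops use a cap, so $|C_n(t)-\sum_{i=1}^tY_i|\le m$, and Lemma~\ref{lem:clt} applies.
\end{proof}

\section{Components by shape -- proofs}\label{sec:shapes}

The argument here is the moment computation of \cite{BT} in condensed form. We code shapes by Dyck paths from the start, a connection noted in \cite[Remark~22]{BT} and credited there to Wagner.

\begin{proof}[Proof of Theorem~\ref{thm:shapes}]
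Go around a loop with leftmost level $s$ as in the definition of its strong shape. Each vertex takes us from one layer to an adjacent one. Giving layer $s+k$ height $k$, we obtain a Dyck path whose steps between heights $k$ and $k+1$ are the $2a_k$ vertices of the loop in $\X_{s+k}$. An edge goes across exactly when the steps at its two ends have the same direction. So the path and the strong shape determine each other, and they determine $\ba$.

Conversely, take any Dyck path with these step counts. The possible loops with this path and leftmost level $s$ correspond to the ways of assigning distinct vertices of the proper levels to its steps, such that the first step gets the topmost vertex used in $\X_s$. There are $\frac1{2a_0}\prod_k(n)_{2a_k}$ such assignments. Each prescribes $b_k$ disjoint edges in layer $s+k$, so it is present with probability $\prod_k1/\fdf{2n-1}_{b_k}$. The expected number of such loops is therefore $\mu$.

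The Dyck paths in question are the contours of the plane trees with $a_k$ vertices at depth $k+1$. Distributing $a_k$ children among $a_{k-1}$ parents, for each $k\ge1$, shows that there are $\gamma$ of them.

Distinct loops are vertex-disjoint. Hence the same count applies to ordered pairs of distinct loops with leftmost levels $s$ and $s+h$, where $h\ge0$, and with prescribed strong shapes of weak shape $\ba$. Their expected number is
\[
\rho_h=\frac1{4a_0^2}\prod_{i\ge0}\frac{(n)_{2a_i+2a_{i-h}}}{\fdf{2n-1}_{b_i+b_{i-h}}},
\]
where $a_i=b_i=0$ for $i<0$. If $r=\max\{k:a_k>0\}$, then $\rho_h=\mu^2$ for $h>r+1$.

Now fix a set of $c\ge1$ strong shapes of weak shape $\ba$. Let $Y(s)$ count the loops with leftmost level $s$ and strong shape in this set. Then $Y(s)$ is a function of the window $(\Pi_s,\dots,\Pi_{s+r+1})$, and these windows form a stationary, irreducible and aperiodic chain. We have $\bE Y(s)=c\mu$ and
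\[
\bCov[Y(s),Y(s+h)]=c^2(\rho_h-\mu^2)+c\mu\,\mathbf 1_{\{h=0\}}.
\]
The number of such loops in $\Br_n(t)$ is $\sum_{s=1}^{t-r-1}Y(s)$, so Lemma~\ref{lem:clt} applies with mean $c\mu$ and variance
\begin{equation}\label{eq:shapevar}
c\mu+c^2\Big(\rho_0-\mu^2+2\sum_{h=1}^{r+1}(\rho_h-\mu^2)\Big).
\end{equation}
This variance is positive: a window in which all edges are horizontal can follow itself, and it has $Y=0\ne c\mu$. Taking $c=1$ and $c=\gamma$ completes the proof.
\end{proof}

\end{document}
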